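\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\title[On integers $n$ relatively prime to $\fl{\alpha n^k}$]{On integers $n$ relatively prime to $\fl{\alpha n^k}$, and a question of Bergelson and Richter}
\author{Claude}
\date{Autonomous unpublished manuscript}

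\begin{document}

\begin{abstract}
Let $\cS_{\alpha,k}(x)$ count the integers $n\le x$ coprime to $\fl{\alpha n^k}$, and let $q(x)$ be the largest convergent denominator of the irrational number $\alpha$ up to $x$. Chatterjee recently proved that $\cS_{\alpha,2}(x)=x/\zeta(2)+O_A(x/(\log q(x))^A)$. We prove for every $k\ge2$ that
\[
\cS_{\alpha,k}(x)=\frac{x}{\zeta(2)}+O_{k,\eps}\Big(x\,q(x)^{-1/k+\eps}+x^{1-\frac1{2k(k-1)}+\eps}\Big),
\]
and that the exponent $1/k$ is optimal. This answers a question of Champagne in every degree. We also determine exactly which Hardy field functions $f$ of polynomial growth have $\gcd(n,\fl{f(n)})=1$ on a set of density $6/\pi^2$. Every polynomial with an irrational non-constant coefficient does. The sufficient condition proposed by Bergelson and Richter is false, however: it fails for $f(t)=\alpha t^2+\log t$ with suitable irrational $\alpha$.
\end{abstract}

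\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

For $\alpha\in\R$, $k\in\N$ and $x\ge1$, write
\[
\cS_{\alpha,k}(x):=\#\{n\le x:\gcd(n,\fl{\alpha n^k})=1\}.
\]
The study of this function starts with a theorem of Watson \cite{Wat}, conjectured by Roth: $\cS_{\alpha,1}(x)\sim6x/\pi^2$ whenever $\alpha$ is irrational. Later work concerns the set
\[
\cG_f:=\{n\in\N:\gcd(n,\fl{f(n)})=1\}
\]
for other functions $f$. Erd\H os and Lorentz \cite{EL} treated slowly growing $f$, and Delmer and Deshouillers \cite{DD} treated non-integral powers.

Let $\log_j$ denote the $j$-fold iterated logarithm. Bergelson and Richter \cite{BR} proved that $\cG_f$ has density $6/\pi^2$ if $f$ lies in a Hardy field, $f(t)/(\log t\log_4t)\to\infty$, and $f$ grows strictly between two consecutive integer powers of $t$. They asked \cite[Question~4]{BR} whether the last hypothesis can be relaxed to polynomial growth together with
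\begin{equation}\label{eq:BR}
|f(t)-F(t)|/\log t\to\infty\qquad\text{for all }F\in\Q[t].
\end{equation}

Polynomials are the first test of this question. Banks and Shparlinski \cite{BS}, under Diophantine conditions, and Champagne \cite{Cham}, unconditionally, handled the common divisors of $n$ and several integer parts, one of which must be linear. Chatterjee \cite{Ch24} considered polynomials whose linear coefficient is not a Liouville number. Champagne asked \cite[Question~2]{Cham} whether $\cS_{\alpha,k}(x)\sim6x/\pi^2$ for all irrational $\alpha$ and all $k\ge2$. The closest result to ours is that of Chatterjee \cite{Ch26}, who settled $k=2$ in the form
\begin{equation}\label{eq:old}
\cS_{\alpha,2}(x)=\frac x{\zeta(2)}+O_A\Big(\frac x{(\log q(x))^A}\Big).
\end{equation}
Here $q(x)$ is the largest denominator, not exceeding $x$, of a convergent to $\alpha$.

We treat all degrees and save the best possible power of $q(x)$. It is natural to work with
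\[
Q=Q(\alpha;x^k):=\min_{r\in\N}\big(r+x^k\|r\alpha\|\big),
\]
which is at least $q(x)/2$ when $k\ge2$.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $\delta_k:=1/(2k(k-1))$ and $0<\eps<\delta_k$. Uniformly for $\alpha\in\R$ and $x\ge1$,
\begin{equation}\label{eq:main}
\cS_{\alpha,k}(x)=\frac x{\zeta(2)}+O_{k,\eps}\big(xQ^{-1/k+\eps}+x^{1-\delta_k+\eps}\big).
\end{equation}
The second error term can be omitted if $Q\le x^{1/2}$. For irrational $\alpha$, the estimate \eqref{eq:main} also holds with $q(x)$ in place of $Q$. In particular $\cS_{\alpha,k}(x)\sim x/\zeta(2)$.
\end{theorem}

For $k=2$ this replaces the error in \eqref{eq:old} by $O_\eps(x\,q(x)^{-1/2+\eps}+x^{3/4+\eps})$.

\begin{theorem}\label{thm:sharp}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] For a residual set of irrational $\alpha$ there are arbitrarily large $x$ with $q(x)\le\log x$ and
$|\cS_{\alpha,k}(x)-x/\zeta(2)|\ge\frac14x\,q(x)^{-1/k}$.
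\item[(ii)] For Lebesgue almost every $\alpha$ we have $\cS_{\alpha,k}(x)=x/\zeta(2)+O_{\alpha,k,\eps}(x^{1/2+\eps})$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

By (i), the exponent $1/k$ in \eqref{eq:main} cannot be increased. We do not know whether the second error term can always be omitted. Since $Q\ll x^{k/2}$, part (ii) shows that it can for almost all $\alpha$.

We also give a complete answer to the question of Bergelson and Richter. Call $f$ \emph{nearly polynomial} if
\begin{equation}\label{eq:near}
f=P+g,\qquad P(t)=\alpha_1t+\dots+\alpha_kt^k\in\R[t],\qquad g(t)=O(\log^2t),
\end{equation}
for some $k\ge1$, where $P=0$ is allowed. In that case put
\[
L(x):=\log_3(|g(x)|+100),\qquad V(x):=1+x|g'(x)|,\qquad\lambda(x):=L(x)/V(x).
\]
Let $\cF(x)$ be the set of $F=b_1t+\dots+b_kt^k\in\Q[t]$ with $\max_i|b_i-\alpha_i|\le x^{-1/2}$. For such $F$, let $\nu_F(\xi)$ be the density of the integers $n$ with $\{F(n)\}=\xi$, and define the finite sum
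\[
\kappa(F,\lambda):=\sum_{\xi\in[0,1)}\nu_F(\xi)\min\big(1,\lambda\nu_F(\xi)\big).
\]
This measures how strongly $F(n)$ modulo $1$ concentrates on about $\lambda$ values. For example, $\kappa(at/q,\lambda)=\min(1,\lambda/q)$ if $(a,q)=1$.

\begin{theorem}\label{thm:hardy}
Let $f$ belong to a Hardy field and have polynomial growth.
\begin{enumerate}
\item[(i)] If $f$ is not nearly polynomial, then $\cG_f$ has density $6/\pi^2$.
\item[(ii)] If $f$ satisfies \eqref{eq:near}, then $\cG_f$ has density $6/\pi^2$ if and only if
\begin{equation}\label{eq:crit}
\sup_{F\in\cF(x)}\kappa(F,\lambda(x))\to0\qquad(x\to\infty).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:hardy}
Let $f$ and $g$ denote Hardy field functions of polynomial growth.
\begin{enumerate}
\item[(a)] If $f=P+O(1)$, where the polynomial $P$ has an irrational non-constant coefficient, then $\cG_f$ has density $6/\pi^2$.
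\item[(b)] If $|f(t)-P(t)|/(\log t\log_4t)\to\infty$ for all $P\in\R[t]$, then $\cG_f$ has density $6/\pi^2$.
\item[(c)] If $P\in\Q[t]$ and $g(t)=O(\log t\log_4t)$, then $\cG_{P+g}$ does not have density $6/\pi^2$.
\item[(d)] If $k\ge1$, $|g(t)|\to\infty$ and $g(t)=o(\log t\log_4t)$, then for a residual set of $\alpha$ the set $\cG_{\alpha t^k+g}$ does not have density $6/\pi^2$.
\end{enumerate}
\end{corollary}

So the answer to Question~4 of \cite{BR} is negative. The counterexample $t^2+\log t\log_4t$ can already be read off from \cite[\S3]{EL}. Part (d) shows that raising the threshold $\log t$ in \eqref{eq:BR} does not repair the condition. Indeed, for irrational $\alpha$ the function $\alpha t^2+\log t$ is at distance $\gg t^2$ from each rational polynomial.

\medskip\noindent\textbf{Overview of the proof.}
As in \cite{Ch26}, we expand $\cS_{\alpha,k}(x)$ over the common divisors $d$ and split the sum at a parameter $R$. We take $R=\min(Q,x^{1/2})$. No cancellation in the M\"obius function is needed.

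Suppose that $Q\le x^{1/2}$, and let $a/q$ be the corresponding approximation to $\alpha$. Every common divisor of $n$ and $\fl{\alpha n^k}$ divides $q\fl{\alpha n^k}-an^k$, an integer of size at most $Q$. This device is used in the linear case by Champagne \cite{Cham}, following Estermann \cite{Est}. Only $d\le Q$ then matter, and major arc estimates treat these without losing a factor $x^\eps$. That loss is the obstacle to higher degrees identified in \cite{Ch26}. If $Q>x^{1/2}$, we write $n=dm$, apply Weyl sum bounds in the longer variable, and average over the shorter one by counting lattice points (Section~\ref{sec:avg}). A division into major and minor arcs also appears in recent work on the prime factors of $\fl{\alpha n^2}$ \cite{ABFP}.

Sections~\ref{sec:large}--\ref{sec:proof} prove Theorems~\ref{thm:main} and~\ref{thm:sharp}. Sections~\ref{sec:suff} and~\ref{sec:nec} prove Theorem~\ref{thm:hardy}. The necessity of \eqref{eq:crit} adapts the Chinese remainder construction of Erd\H os and Lorentz.

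\section{Notation and Conventions}\label{sec:notation}

We use $e(t):=e^{2\pi it}$, and $\{t\}$ and $\|t\|$ are the fractional part of $t$ and its distance to $\Z$. The divisor function is $\tau$, the letter $p$ denotes a prime, and $(n,0)=\gcd(n,0)=n$. Implied constants may depend on $k$ and $\eps$, and in Sections~\ref{sec:suff} and~\ref{sec:nec} also on $f$. Inside proofs, $\eps$ may change by a constant factor from line to line. Table~\ref{tab} lists the main symbols. In it, $\phi(t)=\beta_1t+\dots+\beta_kt^k$.

\begin{table}[ht]
\centering\small
\begin{tabular}{ll}
\hline
Symbol & Meaning\\
\hline
$Q(\beta;X)$ & $\min_{r\in\N}(r+X\|r\beta\|)$\\
$Q_\phi(Y)$ & $\min_{r\in\N}(r+\sum_iY^i\|r\beta_i\|)$\\
$W_j(\beta;Y)$ & $\sum_{1\le m\le Y}e(\beta m^j)$\\
$\cA_d(x)$ & $\{n\le x:d\mid\gcd(n,\fl{\alpha n^k})\}$\\
$\sigma$ & $1/(k(k-1))=2\delta_k$\\
\hline
\end{tabular}
\caption{Main symbols.}\label{tab}
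\end{table}

We often use the following immediate facts, for $\theta>0$, $t\in\R$ and $d\in\N$:
\begin{gather}
Q(\beta;\theta X)\ge\min(1,\theta)\,Q(\beta;X),\label{eq:scale}\\
d\mid\fl t\iff\{t/d\}<1/d.\label{eq:div}
\end{gather}

\section{Some Standard Inputs}\label{sec:inputs}

We begin with the tools for Theorem~\ref{thm:main}.

\begin{theorem}[Erd\H os--Tur\'an; {\cite[Ch.~1, Theorem~1]{Mon}}]\label{thm:ET}
Let $\xi_1,\dots,\xi_N\in\R$, let $H\in\N$, and let $J\subseteq\R/\Z$ be an arc of length $\Delta$. Then
\[
\big|\#\{n\le N:\xi_n\in J\}-\Delta N\big|\ll\frac NH+\sum_{h\le H}\Big(\frac1H+\min\Big(\Delta,\frac1h\Big)\Big)\Big|\sum_{n\le N}e(h\xi_n)\Big|.
\]
\end{theorem}

When $H\ge1/\Delta$, the weight in this sum is $\ll\min(\Delta,1/h)$.

\begin{lemma}\label{lem:weyl}
Let $k\ge2$, $\beta\in\R$ and $Y\ge1$. If $2\le j\le k$, $(a,q)=1$ and $\Lambda:=q+Y^j|q\beta-a|$, then
\begin{equation}\label{eq:major}
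W_j(\beta;Y)\ll Y\Lambda^{-1/j}+\Lambda^{1/2+\eps}.
\end{equation}
For $1\le j\le k$ we have
\begin{equation}\label{eq:weyl}
W_j(\beta;Y)\ll Y^{1-\sigma+\eps}+Y\,Q(\beta;Y^j)^{-1/j}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma=\beta-a/q$. By \cite[Theorem~4.1]{Vau},
\[
W_j(\beta;Y)=\frac1q\sum_{m=1}^qe\Big(\frac{am^j}q\Big)\int_0^Ye(\gamma t^j)\,dt+O\big(q^{1/2+\eps}(1+Y^j|\gamma|)^{1/2}\big).
\]
The complete sum is $O(q^{1-1/j})$ by \cite[Theorem~4.2]{Vau}, and the integral is $O(Y(1+Y^j|\gamma|)^{-1/j})$. This gives \eqref{eq:major}.

For $j=1$, \eqref{eq:weyl} follows by summing a geometric series. For $j\ge2$, choose coprime $a,q$ with $q\le Y^{j-1}$ and $|q\beta-a|\le Y^{1-j}$. If $q\le Y$, then $Q(\beta;Y^j)\le\Lambda\le2Y$, and we apply \eqref{eq:major}. If $q>Y$, we use the bound
\[
W_j(\beta;Y)\ll Y^{1+\eps}\big(q^{-1}+Y^{-1}+qY^{-j}\big)^{1/(j(j-1))},
\]
valid whenever $|\beta-a/q|\le q^{-2}$. It is Weyl's inequality for $j=2$, and \cite[Theorem~5]{Bou} for $j\ge3$.
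\end{proof}

\begin{lemma}\label{lem:cf}
If $\alpha$ is irrational, $k\ge2$ and $x\ge1$, then $Q(\alpha;x^k)\ge q(x)/2$.
\end{lemma}

\begin{proof}
For $r<q(x)$, the best approximation property of convergents gives $\|r\alpha\|\ge1/(2q(x))$. Hence $x^k\|r\alpha\|\ge x/2\ge q(x)/2$.
\end{proof}

The remaining inputs are needed only for Theorem~\ref{thm:hardy}. The first is a restatement of \cite[Proposition~4.3]{GT} in the monomial basis.

\begin{lemma}\label{lem:poly}
There is $c_1=c_1(k)\in(0,1]$ such that, for $Y\ge1$ and every $\phi(t)=\beta_1t+\dots+\beta_kt^k\in\R[t]$,
\[
\sum_{m\le Y}e(\phi(m))\ll Y\,Q_\phi(Y)^{-c_1}.
\]
\end{lemma}

The next two lemmas are forms of \cite[Lemma~4.5]{GT} and of van der Corput's derivative test. We prove them in Appendix~\ref{app}.

\begin{lemma}\label{lem:rec}
There is $B=B(k)$ with the following property. Let $\phi$ be as above, $0<\theta\le1/2$, $0<\Delta\le\theta/4$ and $Y\ge\theta^{-B}$. If $\|\phi(m)\|\le\Delta$ for at least $\theta Y$ positive integers $m\le Y$, then some positive integer $r\le\theta^{-B}$ satisfies $\|r\beta_i\|\le\theta^{-B}\Delta Y^{-i}$ for $1\le i\le k$.
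\end{lemma}

\begin{lemma}\label{lem:vdc}
Let $j\ge2$, $M\ge1$ and $T>0$. Suppose that $\phi^{(j)}$ is continuous and monotone on $[M,2M]$, with $|\phi^{(j)}|\asymp TM^{-j}$ there. Then, for some $c_2=c_2(j)\in(0,1/2]$,
\[
\sum_{M<m\le2M}e(\phi(m))\ll_jM\big(T^{-1}+TM^{-j}\big)^{c_2}.
\]
\end{lemma}

\begin{lemma}\label{lem:kappa}
Let $F=b_1t+\dots+b_kt^k\in\Q[t]$, and let $q$ be the least common denominator of the $b_i$. Then
\[
\tfrac14\min(1,\lambda/q)\le\kappa(F,\lambda)\ll\lambda q^{-1/k}.
\]
\end{lemma}

\begin{proof}
The measure $\nu_F$ has at most $q$ atoms, so those of mass at least $1/(2q)$ carry at least half of the mass. This gives the lower bound. By Konyagin's theorem \cite{Kon}, a polynomial congruence of degree at most $k$, whose coefficients are jointly coprime to $q$, has $O(q^{1-1/k})$ solutions modulo $q$. Hence $\nu_F(\xi)\ll q^{-1/k}$.
\end{proof}

\section{An Average of Rational Approximations}\label{sec:avg}

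The next lemma says that $\beta z^i$ is rarely close to a rational with small denominator, unless $\beta$ itself is. We shall apply it three times, with $z$ equal to a frequency $h$, a divisor $d$, and a cofactor $m$.

\begin{lemma}\label{lem:avg}
Let $1\le i,j\le k$, $X,Z\ge1$ and $\beta\in\R$. Then
\[
\sum_{Z\le z<2Z}Q(\beta z^i;X)^{-1/j}\ll Z(XZ)^\eps\bigg(\Big(\frac{Z^{i-1}}X\Big)^{1/(2j)}+Q(\beta;XZ^i)^{-1/\max(i,j)}\bigg).
\]
\end{lemma}

\begin{proof}
Put $T_0=(X/Z^{i-1})^{1/2}$. The terms with $Q(\beta z^i;X)>T_0$ contribute $O(ZT_0^{-1/j})$. It therefore suffices to bound the contribution of those $z$ with $T/2<Q(\beta z^i;X)\le T$, for each power of two $1\le T\le2T_0$.

For such $z$, let $r$ attain the minimum defining $Q(\beta z^i;X)$. Put $\ell=rz^i$, and let $b$ be the integer nearest to $\ell\beta$. Then $(\ell,b)$ is a lattice point of the parallelogram
\[
|\ell|\le T(2Z)^i,\qquad|\ell\beta-b|\le T/X,
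\]
whose area is $\ll Z(T/T_0)^2$.

Suppose that the lattice points of the parallelogram are not collinear. By Pick's theorem, applied to their convex hull, their number is at most a constant times the area. Each $\ell$ arises from at most $\tau(\ell)\ll(XZ)^\eps$ values of $z$. The contribution is thus
\[
\ll(XZ)^\eps\,T^{-1/j}Z(T/T_0)^2\ll(XZ)^\eps ZT_0^{-1/j}.
\]

Otherwise the lattice points lie on a line through the origin. So $b/\ell$ is a fixed reduced fraction $a/q$, with $q\ll(XZ)^{O(1)}$. Write $\gamma=\beta-a/q$. Since $q\mid rz^i$,
\[
Q(\beta z^i;X)=r(1+Xz^i|\gamma|)\ge\frac{q(1+XZ^i|\gamma|)}{(q,z^i)}\ge\frac{Q(\beta;XZ^i)}{(q,z)^i}.
\]
As the left side is at least $1$, it follows that
\[
Q(\beta z^i;X)^{-1/j}\le(q,z)\,Q(\beta;XZ^i)^{-1/\max(i,j)}.
\]
Finally, $\sum_{z<2Z}(q,z)\le2Z\tau(q)$.
\end{proof}

As a first consequence we obtain a discrepancy bound that takes the length of the arc into account.

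\begin{lemma}\label{lem:disc}
Let $1\le j\le k$, $Y\ge1$ and $0<\Delta\le1$. Then
\[
\big|\#\{m\le Y:\{\beta m^j\}<\Delta\}-\Delta Y\big|\ll Y(Y/\Delta)^\eps\big(Y^{-\sigma}+Q(\beta;Y^j/\Delta)^{-1/j}\big).
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:ET} with $H=\lceil Y/\Delta\rceil$, and then \eqref{eq:weyl}. It remains to bound
\[
\sum_{h\le H}\min(\Delta,1/h)\,Q(h\beta;Y^j)^{-1/j}.
\]
By Lemma~\ref{lem:avg} with $i=1$ and $X=Y^j$, the range $Z\le h<2Z$ contributes
\[
\ll(Y/\Delta)^\eps\min(1,\Delta Z)\big(Y^{-1/2}+Q(\beta;Y^jZ)^{-1/j}\big).
\]
Now $\sigma\le1/2$, and $Q(\beta;Y^jZ)\ge\min(1,\Delta Z)\,Q(\beta;Y^j/\Delta)$ by \eqref{eq:scale}. Summing over dyadic $Z$ proves the lemma.
\end{proof}

\section{Large Divisor Estimates}\label{sec:large}

In Sections~\ref{sec:large}--\ref{sec:proof} we have $k\ge2$ and $Q=Q(\alpha;x^k)$. Let $q$ attain the minimum defining $Q$, and let $a$ be the integer nearest to $q\alpha$. By minimality,
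\begin{equation}\label{eq:aq}
\alpha=a/q+\gamma,\qquad(a,q)=1,\qquad Q=q(1+x^k|\gamma|).
\end{equation}
For $R\ge1$, M\"obius inversion gives
\begin{equation}\label{eq:split}
\cS_{\alpha,k}(x)=\sum_{d\le R}\mu(d)|\cA_d(x)|+\sum_{d>R}\mu(d)|\cA_d(x)|=:A_R(x)+B_R(x).
\end{equation}
By \eqref{eq:div},
\begin{equation}\label{eq:Ad}
|\cA_d(x)|=\#\{m\le x/d:\{\alpha d^{k-1}m^k\}<1/d\}.
\end{equation}
We bound $B_R(x)$ for the two choices $R=Q$ and $R=x^{1/2}$.

\begin{lemma}\label{lem:BQ}
We have $B_Q(x)\ll xQ^{-1/k+\eps}$.
\end{lemma}

\begin{proof}
For $n\le x$, put $r(n)=q\fl{\alpha n^k}-an^k$. This integer lies in $(q\gamma n^k-q,\,q\gamma n^k]$, so $|r(n)|\le Q$. It is divisible by every common divisor of $n$ and $\fl{\alpha n^k}$. Hence only those $n$ with $r(n)=0$ contribute to $B_Q(x)$.

For such $n$ we have $q\mid n^k$ and $|\gamma|n^k<1$. Let $q_0$ be the least positive integer with $q\mid q_0^k$, so that $q^{1/k}\le q_0\le q$. Then $n=q_0n'$. Since $n^k(1+x^k|\gamma|)\le2x^k$, we get $n'\le N:=2xQ^{-1/k}$.

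The sum of $\mu(d)$ over all common divisors is $0$ or $1$. So the contribution of $n$ to $B_Q(x)$ has modulus at most
\[
1+\#\{d\le Q:d\mid n\}\le2\tau(q_0)\,\#\{d\le Q:d\mid n'\}.
\]
Summing over $n'\le N$ gives $O(\tau(q_0)N\log2Q)$, as required.
\end{proof}

\begin{lemma}\label{lem:Bx}
We have $\sum_{d>x^{1/2}}|\cA_d(x)|\ll x^{1+\eps}(Q^{-1/k}+x^{-\delta_k})$.
\end{lemma}

\begin{proof}
Split the pairs $(d,m)$ counted by \eqref{eq:Ad} into $O(\log^22x)$ boxes $D\le d<2D$, $Z\le m<2Z$, where $D\ge x^{1/2}$ and $DZ\le x$. For fixed $m$, apply Lemma~\ref{lem:disc} in the variable $d$, with $j=k-1$, $Y=2D$ and $\Delta=1/D$. The number of admissible $d$ is
\[
\ll x^\eps D\big(D^{-\sigma}+Q(\alpha m^k;D^k)^{-1/(k-1)}\big).
\]
Now sum over $m$, using Lemma~\ref{lem:avg} with $i=k$, $j=k-1$ and $X=D^k$. The box contributes
\[
\ll x^\eps DZ\Big(D^{-\sigma}+(Z^{k-1}/D^k)^{1/(2k-2)}+Q(\alpha;(DZ)^k)^{-1/k}\Big).
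\]
Here $D^{-\sigma}\le x^{-\delta_k}$. Since $Z\le D$, the middle term is at most $x^{-1/(4k-4)}\le x^{-\delta_k}$. By \eqref{eq:scale}, the last term is at most $(x/DZ)\,Q^{-1/k}$.
\end{proof}

\section{Small Divisor Estimates}\label{sec:small}

We now evaluate $A_R(x)$ for the same two choices of $R$. In the first case it is essential to lose only $Q^\eps$, and not $x^\eps$.

\begin{lemma}\label{lem:AQ}
If $Q\le x^{1/2}$, then $A_Q(x)=x/\zeta(2)+O(xQ^{-1/k+\eps})$.
\end{lemma}

\begin{proof}
Let $d\le Q$ be squarefree. By \eqref{eq:Ad} and Theorem~\ref{thm:ET} with $H=\fl Q\ge d$,
\begin{equation}\label{eq:ETd}
\Big||\cA_d(x)|-\frac x{d^2}\Big|\ll\frac x{dQ}+\sum_{h\le Q}\frac{|W_k(h\alpha d^{k-1};x/d)|}{\max(d,h)}.
\end{equation}
Apply \eqref{eq:major} with the reduced form of the fraction $ahd^{k-1}/q$. Then
\[
\Lambda=\frac q{(q,hd^{k-1})}\Big(1+\frac hdx^k|\gamma|\Big).
\]
Since $d$ is squarefree, $(q,d^{k-1})\le(q,d)^{k-1}$. So \eqref{eq:aq} gives
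\[
\frac{Q\min(1,h/d)}{(q,h)(q,d)^{k-1}}\le\Lambda\le\frac{Q^2}d.
\]
Therefore
\[
W_k(h\alpha d^{k-1};x/d)\ll\frac xd\,Q^{-1/k}(q,h)(q,d)\frac{\max(d,h)}h+\frac{Q^{1+\eps}}{d^{1/2}}.
\]
Insert this in \eqref{eq:ETd}, and use $\sum_{h\le Q}(q,h)/h\ll\tau(q)\log2Q$, together with the same bound in $d$. We obtain
\[
\sum_{d\le Q}\mu^2(d)\Big||\cA_d(x)|-\frac x{d^2}\Big|\ll xQ^{-1/k+\eps}+Q^{3/2+\eps}.
\]
The last term is acceptable because $xQ^{-1/k}\ge Q^{2-1/k}\ge Q^{3/2}$. It remains to note that $\sum_{d\le Q}\mu(d)/d^2=1/\zeta(2)+O(1/Q)$.
\end{proof}

\begin{lemma}\label{lem:Ax}
We have $\sum_{d\le x^{1/2}}\big||\cA_d(x)|-x/d^2\big|\ll x^{1+\eps}(Q^{-1/k}+x^{-\delta_k})$.
\end{lemma}

\begin{proof}
Consider the $d\le x^{1/2}$ with $D\le d<2D$, where $1\le D\le x^{1/2}$, and put $X=x^k/D^{k-1}$. Lemma~\ref{lem:disc} with $j=k$, $Y=x/d$ and $\Delta=1/d$ gives
\[
\Big||\cA_d(x)|-\frac x{d^2}\Big|\ll\frac{x^{1+\eps}}D\big(x^{-\delta_k}+Q(\alpha d^{k-1};X)^{-1/k}\big).
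\]
By Lemma~\ref{lem:avg} with $i=k-1$, $j=k$ and $Z=D$, the sum over these $d$ is
\[
\ll x^{1+\eps}\big(x^{-\delta_k}+(D^{2k-3}/x^k)^{1/(2k)}+Q^{-1/k}\big).
\]
The middle term is at most $x^{-3/(4k)}\le x^{-\delta_k}$. Summing over dyadic $D$ completes the proof.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Q\le x^{1/2}$, take $R=Q$ in \eqref{eq:split}. Lemmas~\ref{lem:BQ} and~\ref{lem:AQ} give the error $O(xQ^{-1/k+\eps})$.

If $Q>x^{1/2}$, take $R=x^{1/2}$. Then $Q^{-1/k}\le x^{-\delta_k}$, and $x\sum_{d>R}d^{-2}\ll x^{1/2}$. So Lemmas~\ref{lem:Bx} and~\ref{lem:Ax} give the error $O(x^{1-\delta_k+\eps})$.

The assertions for irrational $\alpha$ follow from Lemma~\ref{lem:cf}, since $q(x)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Let $p\ge4k$, $q=p^k$ and $p\nmid a$. Let $x\ge e^q$ be a multiple of $p^2$. Consider the two open intervals of length $1/(2qx^k)$ immediately to the right and to the left of $a/q$. As a function of $\alpha$, the count $\cS_{\alpha,k}(x)$ is constant on each of them. Call its values $S_+$ and $S_-$.

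For $n\le x$ with $p\nmid n$, the integer $\fl{\alpha n^k}$ is the same on both intervals. For $n=pm$, it equals $am^k$ on the right and $am^k-1$ on the left. The first number is coprime to $n$ only if $m=1$. The second is coprime to $n$ unless $am^k\equiv1\pmod p$. Hence
\[
S_--S_+\ge\frac xp\Big(1-\frac kp\Big)-1\ge\frac x{2p}.
\]
So $|\cS_{\alpha,k}(x)-x/\zeta(2)|\ge x/(4p)$ throughout one of the two intervals.

For irrational $\alpha$ in that interval, $a/q$ is a convergent by Legendre's criterion. The next denominator $q'$ satisfies $1/(2qq')<|\alpha-a/q|$, so $q'>x$. Thus $q(x)=p^k\le\log x$. For each $N$, the union of these intervals over all $a$ and all $p>N$ is open and dense. Intersecting over $N$ proves (i).

(ii) For $\alpha\in\R/\Z$, put
\[
\chi_n(\alpha):=\mathsf 1_{\gcd(n,\fl{\alpha n^k})=1}-\frac{\varphi(n)}n=\sum_{d\mid n}\mu(d)\Big(\mathsf 1_{\{\alpha n^k/d\}<1/d}-\frac1d\Big).
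\]
The term indexed by $d$ has Fourier coefficients of modulus at most $1/|h|$ at the frequencies $\ell=hn^k/d$, $h\ne0$, and no others. Since $d\mid n\mid\ell$, a given $\ell$ arises from at most $\tau(|\ell|)^2$ triples $(n,d,h)$. By Parseval's identity and the Cauchy--Schwarz inequality, every set of integers $I\subseteq[1,x]$ satisfies
\[
\int_0^1\Big|\sum_{n\in I}\chi_n\Big|^2d\alpha\le\sum_{n\in I}\sum_{d\mid n}\sum_{h\ne0}\frac{\tau(|h|n^k)^2}{h^2}\ll|I|x^\eps.
\]
Splitting initial segments into $O(\log2x)$ dyadic blocks gives $\int_0^1\max_{y\le x}|\sum_{n\le y}\chi_n|^2d\alpha\ll x^{1+\eps}$. Now apply the Borel--Cantelli lemma along the powers of two, and use $\sum_{n\le x}\varphi(n)/n=x/\zeta(2)+O(\log2x)$.
\end{proof}

\section{Hardy Field Functions: Sufficiency}\label{sec:suff}

A Hardy field is a field of germs at $+\infty$ that is closed under differentiation. It can be enlarged so as to contain $\R(t)$ and the logarithms of its positive members \cite{Bos}. Each member is eventually monotone and of constant sign, so it has a limit in $[-\infty,\infty]$. From this, l'H\^opital's rule and the mean value theorem, one gets the following standard facts about members $u$ and $g$.
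\begin{itemize}
\item If $u=O(t^C)$, then $u'=O(t^{C-1})$. If also $|u|\gg t^{-C}$, then $tu'/u$ has a finite limit, and so $u(t)\asymp u(x)$ for $x\le t\le2x$.
\item If $g=O(\log^2t)$, then $V(x)\ll\log x$, and $tg'(t)\ll V(x)$ for $x\le t\le2x$. Either $V$ is bounded, or it eventually increases to infinity.
\item If moreover $g$ is unbounded, then $|g'(t)|=t^{-1+o(1)}$, and $tg^{(j+1)}/g^{(j)}\to-j$ for each $j\ge1$. Also $g'/g\ll1/(t\log t)$.
\end{itemize}
In particular, in the setting of \eqref{eq:near},
\begin{equation}\label{eq:gk}
V\to\infty\quad\Longrightarrow\quad|g^{(k+1)}(t)|\asymp V(x)x^{-k-1}\quad(x\le t\le2x).
\end{equation}

From now on $x$ is large. Let $N_d(x)$ count the $n\in(x,2x]$ with $d\mid\gcd(n,\fl{f(n)})$. By \eqref{eq:div},
\[
N_d(x)=\#\{x/d<m\le2x/d:\{f(dm)/d\}<1/d\}.
\]
Let $E_w(x)$ count the $n\in(x,2x]$ for which $\gcd(n,\fl{f(n)})$ has a prime factor exceeding $w$. By inclusion--exclusion over the primes up to $w$, the set $\cG_f$ has density $6/\pi^2$ provided that
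\begin{equation}\label{eq:goal}
N_d(x)\sim\frac x{d^2}\ \text{ for each fixed }d,\qquad\lim_{w\to\infty}\limsup_{x\to\infty}\frac{E_w(x)}x=0.
\end{equation}
Fix $0<\eta<1/2$. Since $N_p(x)\le2x/p$, Mertens' theorem gives
\begin{equation}\label{eq:huge}
\sum_{p>x^{1-\eta}}N_p(x)\ll\eta x
\end{equation}
for large $x$, with an absolute constant. We let $\eta\to0$ at the very end, so these primes may be ignored.

\begin{proof}[Proof of Theorem~\ref{thm:hardy}\textup{(i)}]
Let $f=O(t^C)$ with $C>0$, choose $j$ with $j\eta\ge C+2$, and put $T_j(t)=t^j|f^{(j)}(t)|$. If $T_j(t)=O(\log t)$, then repeated integration from infinity gives $f'=P'+O(t^{-1}\log t)$ for some polynomial $P$. This would make $f$ nearly polynomial. Hence $\log t\ll T_j(t)\ll t^C$.

For $d\le x^{1-\eta}$ and $h\le x$, apply Lemma~\ref{lem:vdc} to $\phi(m)=hf(dm)/d$, with $M=x/d$ and $T=hT_j(x)/d$. Since $TM^{-j}\ll1/x$, we get
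\[
\sum_{x/d<m\le2x/d}e(hf(dm)/d)\ll_\eta\frac xd\Big(\frac d{h\log x}+\frac1x\Big)^{c_2}.
\]
For fixed $d$ and $h$ this is $o(x)$, so $N_d(x)\sim x/d^2$ by Theorem~\ref{thm:ET}. The same theorem with $H=p$ gives
\[
N_p(x)\ll_\eta\frac x{p^2}+\frac x{p(\log x)^{c_2}}\qquad(p\le x^{1-\eta}).
\]
The sum of this over $w<p\le x^{1-\eta}$ is $O_\eta(x/w)+o(x)$. With \eqref{eq:huge}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:hardy}\textup{(ii)}]
Assume \eqref{eq:crit}. Write $L,V,\lambda$ for the values of these functions at $x$, and put
\[
Q:=Q_P(x),\qquad K:=Q+V\ll x^k.
\]
We have $K\to\infty$. Indeed, if $P\notin\Q[t]$, then $Q\to\infty$. If $P\in\Q[t]$, then $P\in\cF(x)$, so \eqref{eq:crit} and Lemma~\ref{lem:kappa} give $\lambda\to0$, and hence $V\to\infty$.

Let $z=K^c$, where $0<c\le1/(5k)$ is sufficiently small in terms of $k$.

\smallskip\noindent\emph{Step 1: divisors up to $z$.}
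Let $d,h\le z$ and $M=x/d$. We claim that
\begin{equation}\label{eq:step1}
\sum_{M<m\le2M}e(hf(dm)/d)\ll M/z.
\end{equation}

Suppose first that $V\le K^{c_1/2}$, so that $Q\ge K/2$. The polynomial $\phi(m)=hP(dm)/d$ has coefficients $h\alpha_id^{i-1}$. If $r$ attains $Q_\phi(M)$, then the choice $rhd^{k-1}$ in the definition of $Q$ shows that $Q\le hd^kQ_\phi(M)$. The total variation of $hg(dm)/d$ on $[M,2M]$ is $O(hV)$. By partial summation and Lemma~\ref{lem:poly}, the sum in \eqref{eq:step1} is
\[
\ll MhV(hd^k/Q)^{c_1}\ll Mz^{k+2}K^{-c_1/2}.
\]

Suppose next that $V>K^{c_1/2}$. This can happen for arbitrarily large $x$ only if $V\to\infty$, and it implies $K\le(\log x)^{O(1)}$. By \eqref{eq:gk}, Lemma~\ref{lem:vdc} applies with $j=k+1$ and $T=hV/d$. It bounds the sum by $O(M(zK^{-c_1/2})^{c_2})$. In both cases \eqref{eq:step1} follows when $c$ is small.

Theorem~\ref{thm:ET} with $H=\fl z$ now gives
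\[
N_d(x)=\frac x{d^2}+O\Big(\frac{x\log z}{dz}\Big)\qquad(d\le z).
\]
This proves the first part of \eqref{eq:goal}, and shows that $\sum_{w<p\le z}N_p(x)\ll x/w+o(x)$. It remains to prove that $E_z(x)\ll\eta x+o(x)$.

\smallskip\noindent\emph{Step 2: primes above $z$, when $Q>x^{1/10}$.}
Put $\cL=\log x$. Let $z\le D\le x^{1-\eta}$ and $M=x/D$, so that both $D$ and $M$ exceed a fixed power of $x$. Each integer counted by $N_p(x)$, with $D\le p<2D$, yields a pair $(d,m)=(p,m)$ such that
\[
d\le2D,\qquad m\le2M,\qquad\Big\|\sum_{i\le k}\alpha_id^{i-1}m^i\Big\|\ll\cL^2/D.
\]
We claim that there are at most $x/\cL^2$ such pairs of positive integers.

If not, then $\gg D/\cL^2$ values of $d$ each admit $\gg M/\cL^2$ values of $m$. For each of these $d$, Lemma~\ref{lem:rec} gives $r\le\cL^{O(1)}$ with
\[
\|r\alpha_id^{i-1}\|\le\cL^{O(1)}D^{-1}M^{-i}\qquad(1\le i\le k).
\]
A single $r$ serves for $D\cL^{-O(1)}$ values of $d$. For each $i\ge2$, apply Lemma~\ref{lem:rec} again, to the polynomial $d\mapsto r\alpha_id^{i-1}$. This gives $r_i\le\cL^{O(1)}$ with $\|r_ir\alpha_i\|\le\cL^{O(1)}x^{-i}$. For $i=1$ the same already holds with $r_1=1$. The integer $rr_1\cdots r_k$ then shows that $Q\le\cL^{O(1)}$, a contradiction.

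Summing over dyadic $D$ and using \eqref{eq:huge}, we get $E_z(x)\ll\eta x+x/\cL$.

\smallskip\noindent\emph{Step 3: primes above $z$, when $Q\le x^{1/10}$.}
Let $q$ attain the minimum defining $Q$, and let $a_i$ be the integer nearest to $q\alpha_i$. Put $F(t)=\sum_ia_it^i/q$ and $G=f-F$. Then $F\in\cF(x)$. For $b\in\Z$ and $t\in[x,2x]$, define
\[
r(b,t):=q\fl{F(b)+G(t)}-qF(b).
\]
This is the integer in $(qG(t)-q,\,qG(t)]$ that is congruent to $-qF(b)$ modulo $q$. It depends only on $b\bmod q$ and $\fl{qG(t)}$. Since $n\mid qF(n)$, every common divisor of $n$ and $\fl{f(n)}$ divides $r(n,n)$.

On $[x,2x]$ we have $q|P-F|\ll Q$, so the values of $qG$ lie in a range of length $O(K^2)$. Hence all the $r(b,t)$ lie in a set $I$ of $W\asymp K^2$ consecutive integers, each of size $O(K^2(1+|g(x)|))$. The function $G^{(k+1)}=g^{(k+1)}$ either vanishes identically or has no zero. So, by Rolle's theorem, $G$ has $O(1)$ intervals of monotonicity. Therefore $(x,2x]$ splits into $O(K^2)$ intervals $J$ on which $\fl{qG}$ is constant.

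Define
\[
v(0)=1,\qquad v(r)=\min\Big(1,\sum_{p\mid r,\ p>z}\frac1p\Big)\quad(r\ne0).
\]
At most $1/c$ primes $p>z$ divide $q$, and they contribute $O(x/z)$ to $E_z(x)$. On each set $J\cap(b+q\Z)$ the value $r=r(n,n)$ is constant. At most $v(r)|J|/q+O(\log x)$ members of this set are divisible by a prime $p>z$ with $p\mid r$ and $p\nmid q$. There are $O(K^3)=O(x^{3/10})$ such sets, so
\begin{equation}\label{eq:model}
E_z(x)\le x\,\mathbb E\,v(r(b,t))+o(x).
\end{equation}
Here $b\in\Z/q\Z$ and $t\in[x,2x]$ are independent and uniformly distributed.

Fix $\eps>0$, and let $\mathcal B=\{r\in I:v(r)>\eps\}$. We next show that
\begin{equation}\label{eq:B}
|\mathcal B|\ll_\eps L.
\end{equation}
For $r\ne0$, let $v_1(r)$ and $v_2(r)$ be the sums of $1/p$ over the prime factors of $r$ in $(z,W]$ and in $(W,\infty)$ respectively. Put $\ell=\lceil3/c\rceil$, so that $z^\ell\ge W$. Then
\[
\sum_{r\in I\setminus\{0\}}v_1(r)^\ell\le\sum_{z<p_1,\dots,p_\ell\le W}\frac1{p_1\cdots p_\ell}\Big(\frac W{\operatorname{lcm}(p_1,\dots,p_\ell)}+1\Big)\ll Wz^{-\ell}+1\ll1.
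\]
Here we grouped equal primes, and used $\sum_{p>z}p^{-s-1}\ll z^{-s}$ for $s\ge1$, as well as $\sum_{z<p\le W}1/p\ll1$.

A prime $p>W$ divides at most one member of $I$. The nonzero members have at most $N$ prime factors in all, for some $N\asymp W^2\log(|g(x)|+100)$. Thus
\[
\sum_{r\in I\setminus\{0\}}v_2(r)\le1+\sum_{W<p\le N}\frac1p\ll L.
\]
These two estimates prove \eqref{eq:B}.

It remains to bound the probability that $r(b,t)\in\mathcal B$. There is a set $\mathcal E\subseteq[x,2x]$, with $\mathbb P(t\in\mathcal E)\ll\eps$ uniformly in $\eps$, such that
\begin{equation}\label{eq:spread}
\mathbb P\big(t\notin\mathcal E,\ u\le G(t)<u+1\big)\ll_\eps1/V\qquad\text{for all }u\in\R.
\end{equation}
If $V$ is bounded, take $\mathcal E=\emptyset$. Otherwise take $\mathcal E=\{t:|G'(t)|\le\eps^kV/x\}$. The standard sublevel set estimate \cite{CCW} states that if $|\psi^{(k)}|\ge\Lambda$ on an interval, then $|\psi|\le y$ on a subset of measure $O_k((y/\Lambda)^{1/k})$. With $\psi=G'$ and \eqref{eq:gk}, this gives the required bound for $\mathcal E$. We get \eqref{eq:spread} by integrating $|G'|$ over each interval of monotonicity.

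For $\rho\in\Z$, put $\xi_\rho=\{-\rho/q\}$. We have $r(b,t)=\rho$ exactly when $\{F(b)\}=\xi_\rho$ and $\rho/q\le G(t)<\rho/q+1$. Hence
\[
\mathbb P\big(r(b,t)=\rho,\ t\notin\mathcal E\big)\ll_\eps\nu_F(\xi_\rho)/V.
\]
Let $0<\theta\le1$. By \eqref{eq:B}, the $\rho\in\mathcal B$ with $\lambda\nu_F(\xi_\rho)\le\theta$ contribute $O_\eps(L\theta/(\lambda V))=O_\eps(\theta)$ to the sum of these probabilities. All other $\rho$ together have probability at most
\[
\sum_{\xi:\ \lambda\nu_F(\xi)>\theta}\nu_F(\xi)\le\kappa(F,\lambda)/\theta.
\]
We conclude that
\[
\mathbb E\,v(r(b,t))\le O(\eps)+O_\eps(\theta)+\kappa(F,\lambda)/\theta.
\]
Let $x\to\infty$ and use \eqref{eq:crit}; then let $\theta\to0$, and finally $\eps\to0$. By \eqref{eq:model}, $E_z(x)=o(x)$ in this case. This completes the proof of \eqref{eq:goal}.
\end{proof}

\section{Hardy Field Functions: Necessity}\label{sec:nec}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:hardy}\textup{(ii)}]
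Suppose that \eqref{eq:crit} fails. Then there is $\kappa_0>0$ such that, for arbitrarily large $x$, some $F\in\cF(x)$ has $\kappa(F,\lambda)\ge\kappa_0$. We work with these $x$ and again write $L,V,\lambda$ for the values at $x$. Constants may now depend on $\kappa_0$. Let $q$ be the least common denominator of the coefficients of $F$. By Lemma~\ref{lem:kappa},
\begin{equation}\label{eq:small}
q\ll L^k,\qquad V\ll L.
\end{equation}

Suppose first that $g$ is bounded. Then $q$ is bounded, so the same $F$ occurs for arbitrarily large $x$, and $P=F$. Also $\fl{qg(n)}$ is eventually constant. So for large $n$, the integer $r=q\fl{f(n)}-qF(n)$ depends only on $n\bmod q$. On a residue class with $r\ne0$ we have
\[
\gcd(n,\fl{f(n)})=\gcd(n,F(n)+r/q,r),
\]
which has period $q|r|$. On a class with $r=0$ we have $n\mid q\fl{f(n)}$, so coprimality forces $n\mid q$. Thus $\cG_f$ is eventually periodic. Its density is rational, and hence is not $6/\pi^2$.

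Now suppose that $|g|\to\infty$. Put $X_1=x^{1/(4k)}$ and $U=|g(X_1)|$, and define $X_0<X_1$ by $|g(X_0)|=U/2$. Since $g'/g\ll1/(t\log t)$, we have $U\asymp|g(x)|$, and so $L\sim\log_3U$. Put $m=\lceil V\rceil$. Then
\begin{equation}\label{eq:range}
\log X_0\gg U^{1/2},\qquad t|g'(t)|\ll m,\qquad|P(t)-F(t)|\le kx^{-1/4}\qquad(X_0\le t\le X_1).
\end{equation}

\smallskip\noindent\emph{Step 1: choosing primes.}
Let $\mathcal C=\{\xi:\lambda\nu_F(\xi)\ge\kappa_0/2\}$. Then $\nu_F(\mathcal C)\ge\kappa_0/2$ and $|\mathcal C|\le2\lambda/\kappa_0$. So there are at most $6L/\kappa_0$ pairs $(\xi,i)$ with $\xi\in\mathcal C$ and $i\in\{0,\dots,m\}$.

Put $\kappa_1=\kappa_0/30$, and fix $w\ge1/\kappa_1$, large in terms of $\kappa_0$. By \eqref{eq:small}, the primes in $(q+w,\frac12\log U]$ have reciprocal sum $(1+o(1))L$. We can therefore assign to the pairs $(\xi,i)$ disjoint sets $\mathcal P_{\xi,i}$ of these primes, each with reciprocal sum in $[\kappa_1,2\kappa_1]$.

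Let $\Pi_1$ be the product of all the chosen primes, let $\Pi_0=\prod_{p\le w}p$, and put $\Pi=\Pi_0\Pi_1$. Then $\Pi\le U^{2/3}$. By the Chinese remainder theorem, the conditions
\begin{equation}\label{eq:CRT}
q(s+i)\equiv q\xi\pmod p\qquad\text{for all }(\xi,i)\text{ and all }p\in\mathcal P_{\xi,i}
\end{equation}
define a residue class of integers $s$ modulo $\Pi_1$. The interval $g([X_0,X_1])$ has length $U/2$. So we can choose $\Pi_0$ consecutive members $s$ of this class, each with $[s,s+m]\subseteq g([X_0,X_1])$. They represent every class modulo $\Pi_0$.

\smallskip\noindent\emph{Step 2: a shift with a deficit.}
For $u\in\R$, let $\mathcal D(u)$ be the density of the $n$ with $\gcd(n,\fl{F(n)+u},\Pi)=1$. This condition has period $q\Pi$ in $n$, and it depends on $u$ only through $\fl{qu}$.

Fix $y\in[0,m)$, and let $n$ be uniform modulo $q\Pi$. For given $n$, the proportion of our values of $s$ with $\gcd(n,\fl{F(n)+s+y},\Pi_0)=1$ is
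\[
\psi(n):=\prod_{p\mid n,\ p\le w}(1-1/p).
\]
Suppose that $\{F(n)\}=\xi\in\mathcal C$, and put $i=\fl{\xi+y}$. Then
\[
q\fl{F(n)+s+y}=qF(n)+q(s+i)-q\xi.
\]
By \eqref{eq:CRT}, any $p\in\mathcal P_{\xi,i}$ dividing $n$ also divides $\fl{F(n)+s+y}$, for every $s$. Conditionally on $n\bmod q\Pi_0$, such a prime exists with probability at least $1-e^{-\kappa_1}$. So the average of $\mathcal D(s+y)$ over $s$ is at most
\[
\mathbb E\psi-(1-e^{-\kappa_1})\,\mathbb E\big(\psi\,\mathsf 1_{\{F(n)\}\in\mathcal C}\big).
\]
Here $\mathbb E\psi=\prod_{p\le w}(1-p^{-2})$, and $\mathbb E(1/\psi)\le\prod_p(1+1/(p^2-p))<2$. By the Cauchy--Schwarz inequality, the last expectation in the display is at least $\kappa_0^2/8$.

Since $w$ is large, averaging over $y$ yields one value of $s$ with
\begin{equation}\label{eq:deficit}
\int_s^{s+m}\mathcal D(u)\,du\le\Big(\frac6{\pi^2}-\kappa_2\Big)m,
\end{equation}
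where $\kappa_2>0$ depends only on $\kappa_0$.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $J=\{t\in[X_0,X_1]:s\le g(t)<s+m\}$, and put
\[
\Sigma:=\sum_{n\in J\cap\cG_f}|g'(n)|.
\]
On $J$, the weight $|g'|$ is monotone and is $O(m/X_0)$. Cut $J$ into the $qm$ intervals on which $\fl{qg}$ is constant. On each of them, the weight of a residue class modulo $q\Pi$ is $1/(q^2\Pi)+O(m/X_0)$.

By \eqref{eq:range}, we have $\fl{f(n)}=\fl{F(n)+g(n)}$ unless $g(n)$ is within $kx^{-1/4}$ of a multiple of $1/q$. The exceptional $n\in J$ have total weight $O(qm(x^{-1/4}+m/X_0))$. Hence
\[
\Sigma\le\int_s^{s+m}\mathcal D(u)\,du+O\Big(\frac{q^2m^2\Pi}{X_0}+qmx^{-1/4}\Big)\le\Big(\frac6{\pi^2}-\kappa_2\Big)m+o(1),
\]
by \eqref{eq:small}, \eqref{eq:range} and \eqref{eq:deficit}.

On the other hand, suppose that $\cG_f$ has density $6/\pi^2$. Since $X_0\to\infty$ and $t|g''|\ll|g'|$, partial summation gives
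\[
\Sigma=\frac6{\pi^2}\int_J|g'|\,dt+o\Big(\sup_Jt|g'|+\int_Jt|g''|\,dt\Big)=\Big(\frac6{\pi^2}+o(1)\Big)m.
\]
This is a contradiction, because $m\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hardy}]
Consider $f$ as in \eqref{eq:near}. If $V$ is bounded, then $g=O(\log t)$ and $\lambda\asymp L$. If $V\to\infty$, then $L(x)\sim\log_4x$, and by l'H\^opital's rule $1/\lambda(x)$ has the same limit as $|g(x)|/(\log x\log_4x)$. It follows that $\lambda$ is bounded in case (a), that $\lambda\to0$ in case (b), that $\lambda\gg1$ in case (c), and that $\lambda\to\infty$ in case (d).

In (a), the denominators of the members of $\cF(x)$ tend to infinity uniformly, so \eqref{eq:crit} holds by Lemma~\ref{lem:kappa}. In (b), either Theorem~\ref{thm:hardy}(i) applies, or \eqref{eq:crit} follows from $\kappa\le\lambda$. In (c), absorb $P(0)$ into $g$. Then $P\in\cF(x)$, and \eqref{eq:crit} fails by Lemma~\ref{lem:kappa}.

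For (d), fix $N$. For each rational $a/q$, choose $x\ge N$ with $\lambda(x)\ge q$. If $|\alpha-a/q|<x^{-1/2}$, then $F=at^k/q$ lies in $\cF(x)$, and $\kappa(F,\lambda(x))\ge1/4$. The set of $\alpha$ obtained in this way is open and dense. On the intersection of these sets over $N$, condition \eqref{eq:crit} fails.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:rec} and~\ref{lem:vdc}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Apply Theorem~\ref{thm:ET} with $H$ a large constant multiple of $1/\theta$. Some $h\le H$ then satisfies $|\sum_{m\le Y}e(h\phi(m))|\gg\theta^2Y$. By Lemma~\ref{lem:poly}, there is $r\le\theta^{-O(1)}$ with $r\beta_i\equiv\gamma_i\pmod1$ and $|\gamma_i|\le\theta^{-O(1)}Y^{-i}$ for all $i$.

The polynomial $\psi(t)=\sum_i\gamma_it^i$ has modulus at most $\theta^{-O(1)}$ on $[0,Y]$, and $\|\psi(m)\|\le r\Delta$ for at least $\theta Y$ values of $m$. Hence there is one integer $b$ with $|\psi(m)-b|\le r\Delta$ for at least $\theta^{O(1)}Y$ values of $m$. If $B$ is large, we can pick $k+1$ of these whose mutual distances are at least $\theta^{O(1)}Y$. Lagrange interpolation of $\psi-b$ at these points gives $|\gamma_i|Y^i\le\theta^{-O(1)}\Delta$.
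\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vdc}]
Let $S$ be the sum, and put $\Lambda=TM^{-j}$. We may assume that $T^{-1}+\Lambda$ is small. Put $H=\fl{\min(M,c\Lambda^{-1/(j-1)})}\ge1$, where $c>0$ is a small constant. Applying van der Corput's inequality $j-1$ times (see \cite[Ch.~2]{GK}) gives
\[
\Big(\frac{|S|}M\Big)^{2^{j-1}}\ll\frac1H+\frac1{H^{j-1}}\sum_{1\le h_1,\dots,h_{j-1}\le H}\frac{|S_{\mathbf h}|}M.
\]
Here $S_{\mathbf h}$ is an exponential sum over a subinterval of $(M,2M]$, whose phase is the iterated difference of $\phi$ with steps $h_1,\dots,h_{j-1}$.

The derivative of this phase is monotone and has modulus $\asymp h_1\cdots h_{j-1}\Lambda$. This modulus is at most $1/2$ by the choice of $c$. The Kusmin--Landau inequality \cite[Theorem~2.1]{GK} and the trivial bound give
\[
|S_{\mathbf h}|/M\ll(M\Lambda h_1\cdots h_{j-1})^{-1/2}.
\]
Therefore
\[
\Big(\frac{|S|}M\Big)^{2^{j-1}}\ll\frac1H+(M\Lambda H^{j-1})^{-1/2}\ll\Lambda^{1/(j-1)}+T^{-1/2}+M^{-1/2}.
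\]
Since $M^{-1}=(\Lambda/T)^{1/j}$, the lemma follows.
\end{proof}

\end{document}
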